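\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{parag}[lemma]{}

\newcommand{\preS}{\mathcal{S}}
\newcommand{\SR}{\mathrm{S}}
\newcommand{\preCP}{\mathcal{CP}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title[The two pictures of the Cuntz semigroup of a ring]
{The two pictures of the Cuntz semigroup of a ring: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16D40, 06F05; Secondary 46L05}

\begin{document}

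\begin{abstract}
Antoine, Ara, Bosa, Perera, and Vilalta proved that the Cuntz semigroup of an
arbitrary ring can be described either by countably generated projective
modules or by sequences of matrices, and that its increasing sequences have
suprema. We give a short, self-contained proof of their theorem. One invertible
$2\times2$ block matrix brings the relevant sequences into the form
$z_{n+1}z_n=z_n$, after which the two orders can be compared by inspection. The
proof uses no direct limits and treats unital and non-unital rings at once.
\end{abstract}

\maketitle

\section{Introduction}

Coward, Elliott, and Ivanescu showed in \cite{CEI} how to recover the Cuntz
semigroup of a C*-algebra from its countably generated Hilbert modules. Guided
by that description, Antoine, Ara, Bosa, Perera, and Vilalta attached in
\cite{AABPV} two ordered monoids to every ring $R$. The first one, $\CP(R)$,
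consists of classes of countably generated projective modules, where $P$ lies
below $Q$ if the identity of $P$ factors locally through $Q$. The second one,
$\SR(R)$, consists of classes of sequences of matrices that satisfy
$x_n=y_{n+1}x_{n+1}x_n$, compared by means of the relation $a=rbt$ from
\cite{AGPS}. Sequences of this kind go back to J.~M.~Whitehead's description of
projective modules as direct limits of free ones \cite{Whi}; see also
\cite[Lemma~4.1]{MPR} and \cite[Section~1]{HP}. The main result of
\cite{AABPV}, which is Theorem~A there, is the one we reprove.

\begin{thmintro}[\ref{thm:iso}, \ref{cor:sup}]\label{thmA}
For every ring $R$, unital or not, there is an isomorphism of ordered monoids
$\SR(R)\cong\CP(R)$. In both monoids, all increasing sequences have suprema.
\end{thmintro}

This theorem underlies the later work on ideals and continuity \cite{AABPV2},
on rings of stable rank one \cite{APQ}, and on the agreement of the algebraic
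and analytic Cuntz semigroups of a C*-algebra \cite{Qui}. These papers quote it
from \cite{AABPV}, and we know of no other proof.

The argument in \cite{AABPV} forms the direct limit of a sequence and
constructs a splitting of it into a free module (Paragraph~4.8 and Lemma~4.9
there). The orders are then compared, for unital rings, by two diagram chases
between direct systems (Theorem~4.10). The non-unital case requires the
computation of an infinite idempotent matrix (Lemma~4.12 and Theorem~4.13).
Suprema are built in a larger monoid and then shown to lie in $\SR(R)$
(Proposition~2.13 and Lemma~4.3). As a final consequence, one learns that each
class in $\SR(R)$ contains a sequence with $z_{n+1}z_n=z_n$ (Corollary~4.14).
We call such a sequence a \emph{tower}.

Our observation is that this last fact can be proved first, in a few lines,
with no modules and in a stronger form.

\begin{thmintro}[\ref{prp:tower}]\label{thmB}
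Let $a_n,r_n,t_n$ be finite matrices over $R$ such that
$a_n=r_na_{n+1}t_na_n$ for all $n$. Then there are invertible matrices
$p_n,q_n$ over the unitization of $R$, possibly of larger size, such that
$(p_na_nq_n)$ is a tower.
\end{thmintro}

The module associated to a tower is just the union of the images of its terms,
and these terms act on it as local identities. This replaces the direct limits,
and it reduces each diagram chase to one equation. The factors $t_n$ allow us
to obtain suprema from the same statement.

The remaining ingredients are known, and we include their proofs. The block
matrix in Lemma~\ref{lma:unit} is an old device from the theory of equivalence
of matrices (compare \cite{Kap}), familiar also from the Whitehead lemma of
K-theory. In Lemma~\ref{lma:modules}, the telescoping sum is the classical
argument that countably generated pure ideals are projective (compare
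\cite{Laz}), and the truncation of an idempotent is that of
\cite[Lemma~4.7]{AABPV}. Towers of endomorphisms of a projective module also
appear in \cite[Section~3]{APQ}. Corollary~\ref{cor:sup} uses a form of the
usual diagonal argument; compare \cite[Proposition~3.1.6]{APT} and
\cite[Lemma~4.3]{AABPV}, in whose proof the equation of Theorem~\ref{thmB}
already occurs.

Section~\ref{sec:S} deals with matrices, and contains Theorem~\ref{thmB} and
the existence of suprema. Section~\ref{sec:CP} deals with modules and completes
the proof of Theorem~\ref{thmA}.

\section{The semigroup \texorpdfstring{$\SR(R)$}{S(R)} and towers}
\label{sec:S}

In this section we set up the matrix picture, show that towers suffice to
describe it, and construct suprema. Sequences are indexed by
$\N=\{1,2,\dots\}$.

\begin{parag}[Matrices]\label{par:matrices}
Fix a ring $R$, and let $A$ be its unitization $R^+=\Z\oplus R$. If $R$ is
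unital one may also take $A=R$, since we only use that $A$ is a unital ring in
which $R$ is a two-sided ideal.

Let $M=M_\infty(R)$ be the ring of $\N\times\N$ matrices over $R$ with finitely
many nonzero entries. Let $G$ be the group of matrices
$\mathrm{diag}(g,1,1,\dots)$ with $g\in\mathrm{GL}_k(A)$ for some $k$, and note
that $GMG=M$. For $a,b\in M$, write $a\precsim_1 b$ if $a=rbt$ for some
$r,t\in M$. This relation is transitive, and it is unaffected if $a$ or $b$ is
multiplied on either side by an element of $G$.

For $\precsim_1$-increasing sequences in $M$, write $(a_n)\precsim(b_n)$ if
each $a_n$ satisfies $a_n\precsim_1b_m$ for some $m$. This is a preorder, and
$\sim$ denotes the associated equivalence relation. By the invariance just
noted, every $\precsim_1$-increasing sequence $(a_n)$ satisfies
\begin{equation}\label{eq:G}
(p_na_nq_n)\sim(a_n)\qquad\text{whenever }p_n,q_n\in G.
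\end{equation}
\end{parag}

\begin{parag}[The semigroup $\SR(R)$]\label{par:S}
Following \cite[4.1]{AABPV}, let $\preS(R)$ be the set of sequences $(x_n)$ in
$M$ such that $x_n=y_{n+1}x_{n+1}x_n$ for suitable $y_{n+1}\in M$. These
sequences are $\precsim_1$-increasing. One sets $\SR(R)=\preS(R)/{\sim}$, with
the order induced by $\precsim$ and with $[(x_n)]+[(x'_n)]=[(x_n\oplus x'_n)]$.

We form $a\oplus b$ by placing $a$ in the odd rows and columns, and $b$ in the
even ones. Then $\oplus\colon M\times M\to M$ is a ring homomorphism, so the
addition is well defined and respects the order. The block diagonal sum of
finite matrices used in \cite{AABPV} differs from ours by permutations of
finitely many rows and columns. By \eqref{eq:G}, it gives the same addition.
\end{parag}

\begin{parag}[Towers]\label{par:towers}
A \emph{tower} is a sequence $z=(z_n)$ in $M$ with $z_{n+1}z_n=z_n$ for all
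$n$. Every tower belongs to $\preS(R)$: take $y_{n+1}=z_{n+1}$.

For $a,b\in M$, write $a\lhd b$ if $a=rbta$ for some $r,t\in M$. Equivalently,
$a=ua$ for some $u\precsim_1b$. Clearly $a\lhd b$ implies $a\precsim_1b$.
\end{parag}

\begin{lemma}\label{lma:unit}
If $a,x,y\in M$ satisfy $yxa=a$, then $xa=ga$ for some $g\in G$.
\end{lemma}

\begin{proof}
Choose $k$ with $a,x,y\in M_k(R)$. The matrix
\[
g=\begin{pmatrix}x&1\\1-yx&-y\end{pmatrix}
 =\begin{pmatrix}0&1\\1&-y\end{pmatrix}\begin{pmatrix}1&0\\x&1\end{pmatrix}
\]
is invertible in $M_{2k}(A)$, since both factors are, and
$g\left(\begin{smallmatrix}a&0\\0&0\end{smallmatrix}\right)
=\left(\begin{smallmatrix}xa&0\\0&0\end{smallmatrix}\right)$.
\end{proof}

\begin{proposition}\label{prp:tower}
Let $a_1\lhd a_2\lhd\cdots$ in $M$. Then there is a tower $(z_n)$ with
$z_n\in Ga_nG$ for all $n$, and hence $(z_n)\sim(a_n)$. In particular, every
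element of $\SR(R)$ is the class of a tower.
\end{proposition}

\begin{proof}
Put $z_1=a_1$, and suppose that $z_n=pa_nq$ has been chosen, with $p,q\in G$.
Write $a_n=r'a_{n+1}t'a_n$ with $r',t'\in M$. For $r=pr'$ and $t=t'p^{-1}$ we
get
\[
z_n=ra_{n+1}tz_n.
\]
Apply Lemma~\ref{lma:unit} to $a=z_n$ twice, with $(x,y)=(a_{n+1}t,r)$ and with
$(x,y)=(t,ra_{n+1})$. This gives $g,h\in G$ such that $a_{n+1}tz_n=gz_n$ and
$tz_n=hz_n$. Then $z_{n+1}:=g^{-1}a_{n+1}h$ satisfies
\[
z_{n+1}z_n=g^{-1}a_{n+1}tz_n=z_n.
\]
The resulting tower is equivalent to $(a_n)$ by \eqref{eq:G}.

Finally, if $x_n=y_{n+1}x_{n+1}x_n$, then
$x_n=y_{n+1}x_{n+1}(y_{n+1}x_{n+1})x_n$, and so $x_n\lhd x_{n+1}$. Thus the
above applies to every sequence in $\preS(R)$.
\end{proof}

\begin{corollary}\label{cor:sup}
Increasing sequences in $\SR(R)$ have suprema.
\end{corollary}

\begin{proof}
Represent the given sequence by towers
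$z^{(1)}\precsim z^{(2)}\precsim\cdots$, and let $D=\{d_1,d_2,\dots\}$ be the
set of all their terms. Any two elements of $D$ have a common
$\precsim_1$-upper bound in $D$, namely a late enough term of a late enough
tower.

Put $a_1=d_1$. Given $a_n\in D$, take $u\in D$ with $ua_n=a_n$ (the next term
of a tower containing $a_n$), and then $a_{n+1}\in D$ with
$u\precsim_1a_{n+1}$ and $d_n\precsim_1a_{n+1}$. Then $a_n\lhd a_{n+1}$ for all
$n$, so $(a_n)$ is equivalent to a tower $z$ by Proposition~\ref{prp:tower}.
Since $d_n\precsim_1a_{n+1}$ for all $n$, the class $[z]$ is an upper bound of
the $[z^{(k)}]$. It is the least one because every $a_n$ is a term of some
$z^{(k)}$.
\end{proof}

\section{The semigroup \texorpdfstring{$\CP(R)$}{CP(R)}}\label{sec:CP}

We now attach a projective module to each tower, and check that this identifies
the two pictures. By a module we mean a unital right $A$-module.

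\begin{parag}[Comparison of projective modules]\label{par:CP}
Following \cite[4.4 and 4.11]{AABPV}, let $\preCP(R)$ be the class of countably
generated projective modules $P$ with $P=PR$. For $P,Q\in\preCP(R)$, write
$P\precsim Q$ if, for each finitely generated submodule $X\subseteq P$, there
are homomorphisms $\phi\colon X\to Q$ and $\psi\colon Q\to P$ with
$\psi\phi(v)=v$ for all $v\in X$. One obtains $\CP(R)$ by identifying $P$ and
$Q$ when $P\precsim Q\precsim P$. The order is induced by $\precsim$, and
$[P]+[Q]=[P\oplus Q]$. That these definitions make sense will also follow from
the proof below.
\end{parag}

\begin{parag}[The module of a tower]\label{par:Pz}
Let $F=A^{(\N)}$, on which matrices act from the left. Then $M$ consists
exactly of the endomorphisms of $F$ that vanish on almost all basis vectors and
have image in $FR=R^{(\N)}$. For a tower $z$, set
\[
P_z=\bigcup_n z_nF\subseteq FR.
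\]
Each $z_nF$ is finitely generated and is fixed pointwise by $z_{n+1}$. Hence
the union is increasing, $P_z$ is a countably generated module, and
\begin{equation}\label{eq:fix}
\text{if $X\subseteq P_z$ is finitely generated, then $z_n|_X=\mathrm{id}_X$
for all large $n$.}
\end{equation}
\end{parag}

\begin{lemma}\label{lma:modules}
A module belongs to $\preCP(R)$ if and only if it is isomorphic to $P_z$ for
some tower $z$.
\end{lemma}

\begin{proof}
Let $z$ be a tower, and put $z_0=0$. Consider the homomorphisms
\begin{align*}
\iota&\colon P_z\to F^{(\N)}, & \iota(v)&=\bigl((z_n-z_{n-1})v\bigr)_n,\\
\pi&\colon F^{(\N)}\to P_z, & \pi\bigl((v_n)_n\bigr)&=\textstyle\sum_n z_{n+1}v_n.
\end{align*}
By \eqref{eq:fix}, almost all entries of $\iota(v)$ vanish, and their sum is
$v$. The $n$th entry is fixed by $z_{n+1}$, so $\pi\iota(v)=v$. Thus $P_z$ is a
retract of a free module, hence projective. Also $P_z=P_zR$, because
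$z_nF=z_{n+1}z_nF\subseteq(z_{n+1}F)R$.

Conversely, a module in $\preCP(R)$ is isomorphic to $eF$ for an idempotent
endomorphism $e$ of $F$, and $eF=(eF)R\subseteq FR$. Let $1_k$ be the
projection of $F$ onto its first $k$ coordinates, so that $e1_k\in M$. Choose
$k_1<k_2<\cdots$ with $e1_{k_n}F\subseteq1_{k_{n+1}}F$, and put $z_n=e1_{k_n}$.
Then $z_{n+1}z_n=ez_n=z_n$ and $P_z=eF$.
\end{proof}

\begin{lemma}\label{lma:order}
For towers $z$ and $w$, we have $P_z\precsim P_w$ if and only if $z\precsim w$.
\end{lemma}

\begin{proof}
Assume that $P_z\precsim P_w$, and fix $n$. Take $\phi\colon z_nF\to P_w$ and
$\psi\colon P_w\to P_z$ with $\psi\phi z_n=z_n$. By \eqref{eq:fix}, some $w_m$
fixes $\phi(z_nF)$ pointwise, whence
\[
z_n=(\psi w_m)\,w_m\,(\phi z_n).
\]
The maps $\psi w_m$ and $\phi z_n$ are defined on $F$, vanish on almost all
basis vectors, and have image in $FR$. So they belong to $M$, and
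$z_n\precsim_1w_m$.

Assume now that $z\precsim w$, and let $X\subseteq P_z$ be finitely generated.
By \eqref{eq:fix}, some $z_n$ fixes $X$ pointwise. Write $z_n=rw_mt$ with
$r,t\in M$. Then
\[
v=z_n^2v=(z_nr)(w_mt)v\qquad\text{for all }v\in X.
\]
Since $w_mt$ maps $X$ into $P_w$ and $z_nr$ maps $P_w$ into $P_z$, we conclude
that $P_z\precsim P_w$.
\end{proof}

\begin{theorem}\label{thm:iso}
For every ring $R$, the rule $[z]\mapsto[P_z]$, where $z$ runs over the towers,
defines an isomorphism of ordered monoids $\SR(R)\to\CP(R)$.
\end{theorem}

\begin{proof}
Every element of $\SR(R)$ is the class of a tower by
Proposition~\ref{prp:tower}. Up to isomorphism, the modules in $\preCP(R)$ are
the $P_z$ by Lemma~\ref{lma:modules}, and the two relations $\precsim$
correspond by Lemma~\ref{lma:order}. Hence $\precsim$ is a preorder on
$\preCP(R)$, and the rule is a well-defined order-isomorphism.

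If $z$ and $w$ are towers, so is $z\oplus w=(z_n\oplus w_n)$, and separating
odd and even coordinates gives
\[
P_{z\oplus w}\cong\bigcup_n\,(z_nF\oplus w_nF)=P_z\oplus P_w.
\]
Also $P_0=0$. So the addition of $\SR(R)$ corresponds to the direct sum. In
particular, the latter is well defined on $\CP(R)$, and the axioms of a
commutative monoid, which are clear for direct sums, hold on both sides.
\end{proof}

Together with Corollary~\ref{cor:sup}, this proves Theorem~\ref{thmA}. The
following remarks, which were not needed above, recover the additional
information about the isomorphism given in \cite{AABPV}.

\begin{remark}
The choice $A=R^+$ serves both for $R$ and for the unital ring $R^+$. A tower
over $R$ is a tower over $R^+$, with the same module $P_z$. Thus the
isomorphisms for $R$ and $R^+$ commute with the natural maps
$\SR(R)\to\SR(R^+)$ and $\CP(R)\to\CP(R^+)$, as in
\cite[Theorem~4.13]{AABPV}.
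\end{remark}

\begin{remark}
Our isomorphism sends the class of any $(x_n)\in\preS(R)$ to the class of
$\varinjlim(F,x_n)$. Indeed, Lemma~\ref{lma:unit} gives $g_n\in G$ with
$x_{n+1}x_n=g_nx_n$. Put $h_0=h_1=1$ and $h_{n+1}=g_nh_n$ for $n\geq1$, and let
$z_n=h_n^{-1}x_nh_{n-1}$. Then
\[
z_{n+1}z_n=h_{n+1}^{-1}g_nx_nh_{n-1}=z_n,
\]
so $z$ is a tower equivalent to $(x_n)$. As $x_nh_{n-1}=h_nz_n$, the direct
systems $(F,x_n)$ and $(F,z_n)$ are isomorphic. The maps $z_n\colon F\to P_z$
induce a surjection $\varinjlim(F,z_n)\to P_z$, which is injective because an
element killed by $z_n$ vanishes at the next stage of the system.

If each $x_n$ has size $k_{n+1}\times k_n$, then $x_nF\subseteq A^{k_{n+1}}$,
and so $\varinjlim(F,x_n)$ is the module $\varinjlim(A^{k_n},x_n)$ used in
\cite{AABPV}. Hence we have obtained the same correspondence as there. We have
also reproved that these limits are projective \cite{Whi}.
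\end{remark}

\end{document}
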